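\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Upper and lower energy bounds from phase-free random walks\\
of Slater determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct two random walks of Slater determinants, both with positive
weights, whose energies provably lie on opposite sides of the exact
ground-state energy. The first applies to any two-body Hamiltonian in any
basis. It replaces the phaseless approximation by a size-consistent lower
bound whose error is quadratic in the error of the force bias. For real
Coulomb Hamiltonians this bound is exact through fourth order of
perturbation theory with a single Hartree-Fock determinant, through sixth
order at a cost $O(N^4)$ per step, and through any fixed order at
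polynomial cost per step. The second walk gives a size-consistent
variational energy of coupled-cluster type for closed shells, in provably
polynomial time at every coupling. With $n$ spin components the two bounds
agree to $O(1/n)$, however strong the interaction.
\end{abstract}

\maketitle

Auxiliary-field (AF) quantum Monte Carlo (QMC) represents the ground state
of interacting fermions as an average over Slater determinants \cite{BSS}.
For Coulomb repulsion the fields are complex, and the average is lost in
noise that grows exponentially with size and projection time. The
phaseless approximation of Zhang and Krakauer \cite{ZK} suppresses this
noise by shifting the fields with a force bias and projecting the weights
onto the positive axis. It has become one of the most accurate general
methods for molecules and solids \cite{LPR}. With correlated trial states
it often surpasses the coupled-cluster method CCSD(T) \cite{CISD,ptCC}.

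Its error, however, is not controlled. The error can have either sign
\cite{Carlson,LPR}, and a calculation does not reveal its size. The
rigorous alternatives are restrictive. Exact polynomial-time algorithms
are known for weak, summable interactions \cite{weak}, and for certain
models in which a symmetry excludes the sign problem \cite{Rayudu}. General
lower bounds come from semidefinite programs (SDPs). The degree-4 program
misses second-order perturbation theory, degree 6 reaches third order
\cite{SoS}, and degree $4k+2$ is known to reach order $k$ \cite{HastingsFT}.
Coupled-cluster states would give size-consistent upper bounds, but their
variational energy is exponentially costly to evaluate directly. Monte
Carlo versions and substitutes exist \cite{varMC}, for which we know of no
general guarantee on the running time.

Here we show that phase-free walks can enclose the ground-state energy
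$E_G$ between two size-consistent bounds, $E_-\le E_G\le E_+$, at any
coupling. The lower bound requires only small changes to the algorithm of
Ref.~\cite{ZK}. Its error can be pushed to any order in the interaction,
and with first-order amplitudes it starts at seventh order, two orders
beyond that of CCSD(T). The upper bound is the average of a bounded
function over a log-concave distribution, so its whole computation takes
polynomial time, with no assumption of locality or weak coupling. We also
prove that the bounds meet in a limit far outside the range of
perturbation theory. All results are analytical.

Any number-conserving two-body Hamiltonian in a finite basis has the form
\begin{equation}
\hat H=\hat H_1-\tfrac12\sum_\alpha \hat v_\alpha^2 ,
\label{eq:H}
\end{equation}
where $\hat H_1$ and $\hat v_\alpha$ are one-body operators, possibly
including constants, and the $\hat v_\alpha$ may be non-Hermitian. In
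quoting costs we take the numbers of particles, orbitals and fields to be
$O(N)$. As usual, the trial determinant $\Psi_T$ is assumed not to be
orthogonal to the ground state $\Psi_G$. Both are normalized. We write
$|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|$ for the norm
of a state and the operator norm of a matrix.

A walker is an unnormalized determinant $\chi$, initially $\Psi_T$. One
step of length $\tau$ is
\begin{equation}
\chi'=e^{-\sqrt\tau\,\sigma\cdot b-\tau b\cdot b/2}\,
B(\sigma+\sqrt\tau\,b)\,\chi ,
\label{eq:step}
\end{equation}
where $\sigma$ is a standard normal vector and
$B(\sigma)=e^{-\tau\hat H_1/2}e^{\sqrt\tau\sigma\cdot\hat v}
e^{-\tau\hat H_1/2}$. The complex vector $b$ shifts the contour of the
$\sigma$ integral and leaves the mean of $\chi'$ unchanged
\cite{shift}. We work in the limit $\tau\to0$, where Eq.~(\ref{eq:step})
becomes the It\^o equation
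\begin{equation}
d\chi=-\hat H\chi\,d\beta+\sum_\alpha(\hat v_\alpha-b_\alpha)\chi\,dW_\alpha .
\label{eq:sde}
\end{equation}
The phaseless method takes
$b=\langle\Psi_T|\hat v|\chi\rangle/\langle\Psi_T|\chi\rangle$, which has
poles, and multiplies the weights by a cosine factor.

We instead require $b$ to be a smooth function on the compact manifold of
determinants, independent of the norm and phase of $\chi$. It is then
bounded. We give each walker the positive weight $\|\chi\|$, apply no
projection, and read the energy from the growth of the total weight:
\begin{equation}
E_-=-\limsup_{\beta\to\infty}\beta^{-1}\ln\E\|\chi_\beta\| .
\label{eq:Eminus}
\end{equation}
Since $b$ is bounded, the noise in Eq.~(\ref{eq:sde}) has mean zero, and
$\E\chi_\beta=e^{-\beta\hat H}\Psi_T$. Hence
$|\langle\Psi_G|\Psi_T\rangle|e^{-\beta E_G}\le\E\|\chi_\beta\|$, and
\begin{equation}
E_-\le E_G
\label{eq:lower}
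\end{equation}
for every Hamiltonian and every such $b$.

The inequality itself is the familiar bound on an oscillatory integral by
its phase-quenched version \cite{contour}. With constant shifts it
underlies Hastings's link between AF QMC and sums of squares
\cite{HastingsFT}. Contours that reduce phase fluctuations order by order
have been studied in lattice field theory \cite{Bursa}. Our concern is how
tight the bound can be made with a force bias that is cheap to compute.

Let $g=\langle\Psi_G|\chi\rangle$, and where $g\ne0$ define the exact force
bias $p=\langle\Psi_G|\hat v|\chi\rangle/g$. Equation~(\ref{eq:sde}) gives
$dg=g[-E_G\,d\beta+(p-b)\cdot dW]$. If $\cL$ is the generator of the walk,
It\^o's formula then yields
\begin{equation}
(\cL+E_G)\,|g|=\tfrac12\,\big|\mathrm{Im}(b-p)\big|^2\,|g| .
\label{eq:identity}
\end{equation}
Only the imaginary part of the error in $b$ enters, and it enters
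quadratically. Equation~(\ref{eq:identity}) says nothing about the nodes
of $g$, which must be controlled separately. We use a standard comparison
argument. Suppose that $F$ is smooth and positive on nonzero determinants,
with $F(z\chi)=|z|F(\chi)$. Then
\begin{equation}
\cL F\le -EF\quad\Longrightarrow\quad E_-\ge E ,
\label{eq:compare}
\end{equation}
because $e^{E\beta}F(\chi_\beta)$ is a supermartingale and $F/\|\chi\|$ is
bounded below by compactness.

To construct $b$, write $\hat H=\hat H_0+\lambda\hat W$. Here $\hat H_0$ is
a one-body operator with nondegenerate ground state $\Psi_T$ and gap
$\Delta$, and $\hat W$ is any Hermitian two-body interaction. Thus
$\hat v=\sqrt\lambda\,\hat w$ with $\hat w$ independent of $\lambda$. A
determinant not orthogonal to $\Psi_T$ is proportional to
$\exp(\sum Z_{ai}c_a^\dagger c_i)\Psi_T$, where $i$ and $a$ label occupied
($o$) and virtual ($v$) eigenorbitals of $\hat H_0$. Inserting the
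Rayleigh-Schr\"odinger series for $\Psi_G$ into $p$ gives
\begin{equation}
p=\sqrt\lambda\,\sum_{k\ge0}\lambda^k p^{(k)}(Z).
\end{equation}
Each $p^{(k)}$ is a polynomial in $Z$, determined by the wave function
through order $k$. For fixed $k$ its cost is polynomial in $N$.

Let $\tilde Z$ be obtained from $Z$ by multiplying each singular value $s$
by a smooth factor equal to 1 for $s\le1$ and to 0 for $s\ge2$. This matrix
extends smoothly to all determinants. Indeed, the projector $\gamma$ onto
the walker's orbitals has blocks $\gamma_{oo}=(1+Z^\dagger Z)^{-1}$ and
$\gamma_{vo}=Z\gamma_{oo}$, so $\tilde Z$ is $\gamma_{vo}$ times a smooth
function of $\gamma_{oo}$. The force bias of level $K\ge0$ is
\begin{equation}
b=\sqrt\lambda\,\Big[\sum_{k=0}^K\lambda^kp^{(k)}(\tilde Z)
+\lambda^{K+1}p^{(K+1)}(0)\Big].
\label{eq:bK}
\end{equation}
It obeys Eq.~(\ref{eq:lower}) at every $\lambda$, whether or not the series
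converges. For noninteracting fragments $\tilde Z$ is block diagonal and
each $b_\alpha$ depends only on its own fragment. Then $\E\|\chi_\beta\|$
factorizes, so the bound is size consistent.

Call the problem {\em real\/} if $\hat H_0$ and $\hat W$ are real and each
$\hat w_\alpha$ is $i$ times a real operator. This covers Coulomb systems
in a real basis without magnetic fields or spin-orbit coupling. Our first
result is that, for small $\lambda$,
\begin{equation}
0\le E_G-E_-\le
\begin{cases}
C\lambda^{2K+4} & \text{in general},\\
C\lambda^{2K+5} & \text{for real problems}.
\end{cases}
\label{eq:order}
\end{equation}
Here and below $C$ and $c$ denote positive constants that may depend on the
system and on $K$, but not on the expansion parameter.

To prove Eq.~(\ref{eq:order}), shift the energy so that
$\hat H_0\Psi_T=0$. Then $E_G=O(\lambda)$. Let $Q$ project orthogonally to
$\Psi_T$, put $q=\|Q\chi\|/\|\chi\|$, and define $F_m=q^m\|\chi\|$ for even
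$m\ge2$. At $\lambda=0$ the walk is the flow $\dot\chi=-\hat H_0\chi$.
Along this flow, with $\mathcal E=\langle\hat H_0\rangle_\chi\ge\Delta q^2$,
\[
\frac{d}{d\beta}\ln F_m=-\frac{m\mathcal E}{q^2}+(m-1)\mathcal E
\le-\frac{\mathcal E}{q^2}\le-\Delta .
\]
Since $\hat v$ and $b$ are $O(\sqrt\lambda)$, the rest of $\cL$ is a
second-order operator with coefficients $O(\lambda)$. On unit vectors the
first two derivatives of $F_m$ are $O(q^{m-2})$. Therefore
\begin{align}
(\cL+E_G)F_m&\le(-\Delta q^m+C\lambda q^{m-2})\|\chi\|\nonumber\\
&\le(-\tfrac12\Delta q^m+C\lambda^{m/2})\|\chi\| .
\label{eq:Fm}
\end{align}

Next let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to 1 for
$q\le\frac14$ and to 0 for $q\ge\frac12$, and set $F_*=\zeta|g|$. For
$q\le\frac12$ we have $|Z|\le2q\le1$, so $\tilde Z=Z$. In the same region
$|g|\ge\|\chi\|/2$ for small $\lambda$, and $p/\sqrt\lambda$ is analytic in
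$(\lambda,Z)$. It follows that
\begin{equation}
p-b=\lambda^{K+\frac32}\big[p^{(K+1)}(Z)-p^{(K+1)}(0)+O(\lambda)\big].
\label{eq:residual}
\end{equation}
By Eq.~(\ref{eq:identity}), $(\cL+E_G)F_*/\|\chi\|$ is at most
$C\lambda^{2K+3}(q^2+\lambda^2)$ for $q\le\frac14$. Elsewhere it is at most
$C$, and hence at most $Cq^m$ for any fixed $m$. Take $m=4K+10$ and
\[
F=F_*+A\lambda^{2K+3}F_2+AF_m .
\]
If the constant $A$ is large enough, the negative terms in
Eq.~(\ref{eq:Fm}) absorb the $q^2$ and $q^m$ terms just found. This leaves
$(\cL+E_G)F\le C\lambda^{2K+4}\|\chi\|$. Since $F\ge c\|\chi\|$,
Eq.~(\ref{eq:compare}) gives the general case of Eq.~(\ref{eq:order}).

In a real problem each $p^{(k)}$ is $i$ times a polynomial with real
coefficients. With $X=\mathrm{Re}\,Z$, Eq.~(\ref{eq:residual}) improves to
\begin{equation}
|\mathrm{Im}(b-p)|^2\le C\lambda^{2K+3}(|X|^2+q^4+\lambda^2).
\label{eq:realres}
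\end{equation}
The noise in $Z$ at $Z=0$ is $\sqrt\lambda\,w_{vo}\cdot dW$, which is purely
imaginary. For $q\le\frac14$ we thus have
\[
dX=[-\varepsilon X+O(\lambda)]\,d\beta+O(\sqrt\lambda\,q)\,dW ,
\]
where $\varepsilon$ multiplies $X_{ai}$ by the orbital energy difference
$\varepsilon_{ai}\ge\Delta$. The logarithm of $\|\chi\|$ has drift at most
$C\lambda$ and noise $O(\sqrt\lambda)$. So $F_X=\zeta|X|^2\|\chi\|$
satisfies
\[
(\cL+E_G)F_X\le(-\Delta|X|^2+C\lambda q^2+C\lambda^2)\|\chi\|
\]
for $q\le\frac14$, and the left side is at most $C\|\chi\|$ elsewhere. Now
take
\[
F=F_*+A\lambda^{2K+3}(F_X+F_4)+A'(\lambda^{2K+4}F_2+F_m).
\]
A large $A$ absorbs the $|X|^2$ and $q^4$ terms of Eq.~(\ref{eq:realres}).
A large $A'$ then absorbs the new $q^2$ term and the region $q>\frac14$.
What remains is $(\cL+E_G)F\le C\lambda^{2K+5}\|\chi\|$, which completes
the proof.

The lowest levels are inexpensive. In the M{\o}ller-Plesset partition
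$\Psi_T$ is the Hartree-Fock determinant, and Brillouin's theorem gives
$p^{(1)}(0)=0$. Level $K=0$ is then just the force bias of Ref.~\cite{ZK}
with its poles cut off, at $O(N^3)$ per step. At level $K=1$, the
polynomial $p^{(1)}_\alpha$ is the derivative along $\hat w_\alpha$ of the
quadratic form in $Z$ defined by the first-order doubles amplitudes. Its
gradient costs $O(N^4)$ per step. The constant $p^{(2)}(0)$ needs only the
second-order singles, computed once in $O(N^5)$ operations. No local energy
with a correlated trial state has to be evaluated.

We now turn to the upper bound. Consider a real, spin-independent,
repulsive Hamiltonian with $n$ spin components ($n=2$ for electrons). In
Eq.~(\ref{eq:H}) this means $\hat v_\alpha=i\hat L_\alpha$, with real
symmetric orbital matrices $L_\alpha$. Let $\Psi_T$ occupy the same real
orbitals in each component, with orbital energy differences
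$\varepsilon_{ai}\ge\Delta>0$. These may come from Hartree-Fock or density
functional theory. On the space of pairs $(ai)$, regard $\varepsilon$ as a
diagonal matrix and define
\begin{gather}
V_{ai,bj}=n\sum_\alpha (L_\alpha)_{ai}(L_\alpha)_{bj},\qquad
t=\frac{\Omega-1}{\Omega+1},\nonumber\\
\Omega=\varepsilon^{-\frac12}
\big[\varepsilon^{\frac12}(\varepsilon+2V)\varepsilon^{\frac12}\big]^{\frac12}
\varepsilon^{-\frac12}.
\end{gather}
Multiplying $\Omega\varepsilon\Omega=\varepsilon+2V$ on both sides by
$(1+\Omega)^{-1}$ gives
\begin{equation}
\varepsilon t+t\varepsilon=(1-t)V(1-t).
\label{eq:riccati}
\end{equation}
Up to sign, $t$ is the ring coupled-cluster amplitude of the random phase
approximation (RPA) \cite{ring}. Because $V\succeq0$ and the square root is
operator monotone, $1\preceq\Omega\preceq(1+2\|V\|/\Delta)^{1/2}$. Thus
$t\succeq0$ and $\|t\|<1$ at every coupling.

Draw a real Gaussian vector $u$ with mean zero and covariance $t$, and view
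$Y=u/\sqrt n$ as a matrix with indices $a,i$. Define
\begin{align}
\phi(Y)&=\exp\Big(i\sum_{a,i,s}Y_{ai}c^\dagger_{as}c_{is}\Big)\Psi_T,
\nonumber\\
\Psi_r&=\E\big[\mathbf 1_{\|Y\|\le r}\,\phi(Y)\big],
\end{align}
where $s$ labels spin. For $r=\infty$ this is the coupled-cluster doubles
state with amplitudes $-t/n$. Such Gaussian representations have been used
for trial states, in general with complex fields \cite{CCHS,ptCC}. Here the
sign of $t$ makes the exponent purely imaginary, so that
\begin{equation}
\langle\phi(Y')|\phi(Y)\rangle=\det(1+Y'^{T}Y)^n .
\label{eq:overlap}
\end{equation}
For even $n$ this is never negative, by the usual pairing of spin
determinants \cite{WuZhang}. For $r<1$ it is strictly positive for all $n$.
The variational energy
\begin{equation}
E_+=\frac{\langle\Psi_r|\hat H|\Psi_r\rangle}{\langle\Psi_r|\Psi_r\rangle}
\ge E_G
\end{equation}
is therefore the mean of the local energy
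$E_L=\langle\phi(Y')|\hat H|\phi(Y)\rangle/\langle\phi(Y')|\phi(Y)\rangle$
over a positive distribution of pairs of determinants. For noninteracting
fragments and a common $r$, both the Gaussian and the constraint factorize.
So $E_+$ is size consistent.

Our second result concerns the cost. Fix any radius with
\begin{equation}
0<r\le\tfrac12(1-\|t\|)^{1/2}.
\label{eq:r}
\end{equation}
Then $E_+$ can be computed to accuracy $\eta$, with probability $0.99$, in
a number of arithmetic operations polynomial in $N$, $n$, $1/r$, $1/\eta$
and the magnitude of the matrix elements of $\hat H$. The largest allowed
$r$ is at least $\frac12(1+2\|V\|/\Delta)^{-1/4}$, so the cost is also
polynomial in the coupling strength.

To see this, let $R=(1+Y'^TY)^{-1}$ and $\tilde R=(1+YY'^T)^{-1}$. The
second derivative of $\ln\det(1+Y'^TY)$ along a variation $(D,D')$ of
$(Y,Y')$ is
\[
2\,\tr(RD'^T\tilde RD)-\tr(RD'^TY)^2-\tr(RY'^TD)^2 .
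\]
Since $\|R\|,\|\tilde R\|\le(1-r^2)^{-1}$, its modulus is at most
\begin{equation}
\kappa\,(|D|^2+|D'|^2),\qquad\kappa=\frac{1+r^2}{(1-r^2)^2}.
\label{eq:hess}
\end{equation}
Equation~(\ref{eq:r}) implies $\kappa\|t\|\le1-\frac14(1-\|t\|)<1$. Write
$u=t^{1/2}\xi$ and $u'=t^{1/2}\xi'$ with standard normal $\xi,\xi'$. The
negative logarithm of the density of $(\xi,\xi')$, including the factor
(\ref{eq:overlap}), has Hessian at least $1-\kappa\|t\|>0$. Its domain is
convex and contains the ball of radius $r$ about the origin. The logarithm
of the factor (\ref{eq:overlap}) is $O(nN)$ there, so the Gaussian tails
can be cut at a polynomial radius $\rho$ with exponentially small error.

We now use the following theorem \cite{LV}. Consider a log-concave density
on a $d$-dimensional convex set that contains a given ball of radius $r$
and lies in one of radius $\rho$. If its logarithm varies by at most
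$\Lambda$, a random walk samples it to total variation distance $\delta$ in
time polynomial in $d$, $\rho/r$, $\Lambda$ and $1/\delta$. In our case the
transition density matrix between $\phi(Y')$ and $\phi(Y)$ has norm at most
$(1+r^2)/(1-r^2)<2$. By Wick's theorem $|E_L|$ is polynomially bounded, and
Hoeffding's inequality proves the claim.

At weak coupling, in the M{\o}ller-Plesset partition, $V$ is proportional
to $\lambda$ and Eq.~(\ref{eq:riccati}) gives
$t_{ai,bj}=V_{ai,bj}/(\varepsilon_{ai}+\varepsilon_{bj})+O(\lambda^2)$.
Then $-t/n$ is the exact first-order doubles amplitude up to
$O(\lambda^2)$, and there are no first-order singles. At fixed $r$ the
constraint changes $\Psi_r$ by an amount exponentially small in
$1/\lambda$. Hence $\Psi_r$, once normalized, differs from $\Psi_G$ by
$O(\lambda^2)$, and
\begin{equation}
0\le E_+-E_G\le C\lambda^4 .
\label{eq:upper4}
\end{equation}
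Table~\ref{tab1} compares these results with other methods.

\begin{table}
\caption{Error at weak coupling for real closed-shell Coulomb Hamiltonians,
and cost. The last four rows follow from Eqs.~(\ref{eq:order}) and
(\ref{eq:upper4}). Coupled-cluster entries are from Ref.~\cite{BM} and the
SDP entry from Ref.~\cite{SoS}.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{llll}
Method & Bound & Error & Cost\\ \hline
Phaseless \cite{ZK} & none & --- & $N^3$ per step\\
CCSD(T) & none & $\lambda^5$ & $N^7$\\
CCSDTQ & none & $\lambda^7$ & $N^{10}$\\
Degree-6 SDP & lower & $\lambda^4$ & polynomial\\
$E_-$, $K=0$ & lower & $\lambda^5$ & $N^3$ per step\\
$E_-$, $K=1$ & lower & $\lambda^7$ & $N^4$ per step\\
$E_-$, fixed $K$ & lower & $\lambda^{2K+5}$ & polynomial per step\\
$E_+$ & upper & $\lambda^4$ & polynomial
\end{tabular}
\end{ruledtabular}
\end{table}

As a test beyond weak coupling, we apply both walks to
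\begin{equation}
\hat H=\hat H_0+\frac1{2n}\sum_\alpha
\big(\hat\ell_\alpha-\langle\hat\ell_\alpha\rangle_T\big)^2 ,
\label{eq:largen}
\end{equation}
where $\hat H_0\Psi_T=0$, and the real symmetric orbital matrices of
$\hat H_0$ and $\hat\ell_\alpha$ are fixed as $n$ grows. Up to a constant,
this is the form a repulsive Hamiltonian takes about a gapped Hartree
solution. Now $L_\alpha=\ell_\alpha/\sqrt n$, so $V$ is independent of $n$.
It may be arbitrarily large compared with $\Delta$. For $E_-$ we take
$\hat v_\alpha=i(\hat\ell_\alpha-\langle\hat\ell_\alpha\rangle_T)/\sqrt n$
and $b=0$, and for $E_+$ any fixed $r$ obeying Eq.~(\ref{eq:r}). Our third
result is that, for large $n$,
\begin{equation}
E_R-\frac Cn\le E_-\le E_G\le E_+\le E_R+\frac Cn ,
\label{eq:sandwich}
\end{equation}
with $E_R=\frac12\tr V-\frac12\tr Vt$. The first term of $E_R$ is the trial
energy and the second is the RPA correlation energy. That the RPA governs
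mean-field limits is well known \cite{BNPSS}. The point of
Eq.~(\ref{eq:sandwich}) is that both walks attain it.

Consider $E_-$ first. The noise is unitary, so $\|\chi\|$ decays at the
rate $U=\langle\hat H_0\rangle_\chi$. All spin components share one matrix
$Z$. In terms of $y=\sqrt n\,Z=x+iu$, the walk is the Stratonovich equation
\begin{multline*}
dy=-\varepsilon y\,d\beta+i\sum_\alpha\Big[\ell_{vo}
+\frac{\ell_{vv}y-y\ell_{oo}}{\sqrt n}\\
-\frac{y\ell_{ov}y}{n}\Big]_\alpha\!\circ dW_\alpha .
\end{multline*}
For $|Z|\le1$ we have $U=\sum\varepsilon_{ai}|y_{ai}|^2+O(|y|^4/n)$.
Globally $U\ge c\min(|y|^2,n)$, with $|y|=\infty$ for determinants
orthogonal to $\Psi_T$. Define $\cG$ by $\cL(\|\chi\|f)=\|\chi\|\,\cG f$.
For $|Z|\le1$ it has the form $\cG=\cG_0+n^{-1/2}\cG_1+n^{-1}\cG_2$, where
\[
\cG_0=-\varepsilon x\cdot\partial_x-\varepsilon u\cdot\partial_u
+\tfrac12\partial_u\cdot V\partial_u-x\cdot\varepsilon x-u\cdot\varepsilon u .
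\]
The operator $\cG_1$ has polynomial coefficients and reverses parity in
$y$. The coefficients of $\cG_2$ are polynomially bounded, uniformly in
$n$. With $S=1-t\succ0$, Eq.~(\ref{eq:riccati}) shows that
\[
f_0=e^{-\frac12|x|^2-\frac12u\cdot Su}
\]
satisfies $(\cG_0+E_R)f_0=0$.

The ratio $\cG_1f_0/f_0$ is an odd polynomial of degree at most three. On
polynomials, $f_0^{-1}(\cG_0+E_R)f_0$ acts as an Ornstein-Uhlenbeck
generator with drift matrices $\varepsilon$ for $x$ and $J=\varepsilon+VS$
for $u$. Since $SJ+J^TS=2\varepsilon+SVS\succ0$, all eigenvalues of $J$
have positive real part. The generator is triangular with respect to
degree, and is therefore invertible on odd polynomials. So there is an odd
polynomial $P$ with $(\cG_0+E_R)(Pf_0)=-\cG_1f_0$.

Let $f$ be $(1+n^{-1/2}P)f_0$ times a smooth cutoff that equals 1 for
$|Z|\le\frac12$ and 0 for $|Z|\ge1$. The Gaussian decay of $f_0$ gives
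$|(\cG+E_R)f|\le C_1/n$ everywhere, for some $C_1>0$. The function
$\bar f=f+C_1/n$ is positive for large $n$, because $f$ can be negative
only where $|y|\ge cn^{1/6}$. It obeys
\[
(\cG+E_R)\bar f\le\frac{C_1}{n}(1+E_R-U).
\]
The right side is nonpositive where $U\ge1+E_R$. Elsewhere $y$ is bounded
and $\bar f\ge c$, so the right side is at most $C\bar f/n$.
Equation~(\ref{eq:compare}), applied on these spin-symmetric determinants
with $F=\|\chi\|\bar f$, gives $E_-\ge E_R-C/n$.

For $E_+$, Wick's theorem and Taylor expansion on the domain
$\|Y\|,\|Y'\|\le r$ give
\[
E_L=u'\!\cdot\varepsilon u-\tfrac12(u-u')\cdot V(u-u')+\tfrac12\tr V+\cdots .
\]
The omitted terms are $n^{-1/2}$ times an odd polynomial, whose average
vanishes, and $n^{-1}$ times a polynomially bounded function. The logarithm
of the overlap (\ref{eq:overlap}) is $u\cdot u'+O(|u|^2|u'|^2/n)$. By
Eq.~(\ref{eq:hess}), both it and $u\cdot u'$ are at most
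$\frac\kappa2(|u|^2+|u'|^2)$, so all integrands are dominated by a fixed
Gaussian. With error $O(1/n)$ we may thus replace the overlap by
$e^{u\cdot u'}$ and drop the constraint. The resulting covariances are
$\langle uu^T\rangle=t/(1-t^2)$ and $\langle uu'^T\rangle=t^2/(1-t^2)$,
whence
\[
E_+=\tr\frac{\varepsilon t^2}{1-t^2}
+\tfrac12\tr V\frac{1-t}{1+t}+O(1/n).
\]
Multiplying Eq.~(\ref{eq:riccati}) by $t/(1-t^2)$ and taking the trace
shows that the first term equals $\frac12\tr[Vt(1-t)/(1+t)]$. The two
traces add up to $E_R$, which proves Eq.~(\ref{eq:sandwich}).

Some limits of these results should be stated. The inequalities
$E_-\le E_G\le E_+$ and the cost of $E_+$ hold at any size and coupling.
The constants in Eqs.~(\ref{eq:order}), (\ref{eq:upper4}) and
(\ref{eq:sandwich}) refer to a fixed basis. Errors add for independent
fragments, but we have not proved error estimates per particle for a
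connected solid. For $E_-$ we have bounded only the cost per step. Like a
phaseless energy, it must be converged in time step, projection time and
population size, and we give no bound on the population needed. No
simulations were performed, so the width of the interval for particular
materials remains to be measured.

There is also room to narrow the interval. Any smooth $b$ is admissible, so
the force bias can be optimized by maximizing $E_-$, for example starting
from coupled-cluster amplitudes. Likewise $t$ can be optimized over all
positive semidefinite matrices of norm below one, with $r$ obeying
Eq.~(\ref{eq:r}), without losing the polynomial cost.

To summarize, the uncontrolled step of phaseless AF QMC can be replaced by
one whose error has a known sign and, at weak coupling, an arbitrarily high
order. For closed-shell Coulomb systems a second phase-free walk bounds the
energy from the other side in polynomial time. The difference $E_+-E_-$
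then bounds the systematic error of both, and can be computed without
knowing the exact answer.

\end{document}
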